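\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\rk}{rk}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
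\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Diagonal surfaces with a Brauer-Manin obstruction]{Diagonal surfaces of arbitrary degree with a Brauer-Manin obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We count the surfaces $a_0x_0^d+a_1x_1^d+a_2x_2^d+a_3x_3^d=0$ with coefficients up to $T$ which have a Brauer-Manin obstruction to the Hasse principle. Santens found an asymptotic formula for $d=4$. We prove one for every composite $d$, and show that for prime $d\geq5$ the count is smaller by a power of $T$. For quartics with $a_0a_1a_2a_3$ a square we replace his upper bound $O(T^2(\log T)^2)$ by an asymptotic formula of order $T^2(\log T)^{-1/2}$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A variety $X$ over $\Q$ fails the \emph{Hasse principle} if it has points over every completion of $\Q$ but no rational point. The usual explanation is a \emph{Brauer-Manin obstruction}, meaning that $X(\mathbb{A}_\Q)\neq\emptyset$ and $X(\mathbb{A}_\Q)^{\Br}=\emptyset$. We then call $X$ \emph{obstructed}. We ask how often this happens for the diagonal surfaces
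\[
X_{\ba}:\ a_0x_0^d+a_1x_1^d+a_2x_2^d+a_3x_3^d=0\ \subset\mathbb{P}^3_\Q,\qquad d\geq4.
\]
They are K3 surfaces for $d=4$ and of general type for $d\geq5$. Let $N_d(T)$ be the number of $\ba\in\Z_{\neq0}^4$ with all $|a_k|\leq T$ such that $X_\ba$ is obstructed.

Bright \cite{Bri11} showed that $N_4(T)=o(T^4)$. Gvirtz-Chen, Loughran and Nakahara \cite{GLN} found the order of magnitude of the analogous count for diagonal K3 surfaces of degree $2$. Santens \cite{San} then proved that $N_4(T)\sim cT^2(\log T)^{33/8}$, and Shaw \cite{Sha} carried his method over to del Pezzo surfaces of degree $2$. In higher degree, Gvirtz-Chen and Skorobogatov \cite{GS} computed the algebraic Brauer group of a general $X_\ba$; it is constant unless $3\mid d$ or $4\mid d$. We know of no earlier count for any $d\geq5$. Our main result is the following.

\begin{theorem}\label{main}
If $d$ is composite, there exist $c_d>0$, $\gamma_d\in\Q$ and $\kappa_d\in\Z_{\geq0}$ such that
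\[
N_d(T)\sim c_d\,T^2(\log T)^{\gamma_d}(\log\log T)^{\kappa_d}.
\]
If $d\geq5$ is prime, then $N_d(T)\ll_\varepsilon T^{4/3+\varepsilon}$.
\end{theorem}

To describe the exponents write $e=e_p=\gcd(d,p-1)$ for a prime $p$. If $4\mid d$ and $\theta$ is a non-square integer, let $M_d(\theta)$ be the mean over all primes of
\begin{equation}\label{Meven}
\begin{cases}
2/e-2/e^2&\text{if }(\frac\theta p)=1,\\
2/e&\text{if }(\frac\theta p)=-1\text{ and }e\mid d/2,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Only finitely many rational numbers arise in this way, and we put $M_d=\max_\theta M_d(\theta)$. If $d$ is an odd multiple of $3$, let $M_d$ be the mean of
\begin{equation}\label{Modd}
\begin{cases}
2/e-1/e^2&\text{if }e\mid d/3,\\
2/(3e)-1/e^2&\text{otherwise.}
\end{cases}
\end{equation}

\begin{theorem}\label{exponents}
Let $d$ be composite.
\begin{enumerate}
\item If $8\mid d$, then $\gamma_d=\max(1,6M_d)$ and $\kappa_d=0$.
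\item If $4\mid d$ and $6M_d>1$, then $\gamma_d=6M_d$ and $\kappa_d=0$. This covers all multiples of $4$ with at most five odd prime factors, so all those below $10^6$.
\item If $d$ is an odd multiple of $3$ and $M_d>2/3$, then $\gamma_d=6M_d-4$ and $\kappa_d=0$. This covers $d=9,27,81,\dots$.
\item In all other cases $0<\gamma_d\leq1$ for even $d$, and $-1<\gamma_d\leq0$ for odd $d$.
\end{enumerate}
\end{theorem}
For example $\gamma_4=\frac{33}8$, $\gamma_8=\frac{249}{64}$, $\gamma_9=\frac{14}{81}$ and $\gamma_{12}=\frac{67}{24}$.

Santens splits the quartics into three sets, according as $a_0a_1a_2a_3$ is a square, minus a square, or neither \cite[Theorem 1.2]{San}. He gives asymptotic formulas for the last two. For the number $N_\square(T)$ of obstructed surfaces in the first set, the family studied by Swinnerton-Dyer \cite{SD}, he proves $N_\square(T)=O(T^2(\log T)^2)$. We determine its true size.

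\begin{theorem}\label{square}
There exists $C>0$ such that $N_\square(T)\sim C\,T^2(\log T)^{-1/2}$.
\end{theorem}

\begin{remark}
Two things remain undone. For prime $d$ we only have an upper bound. In case (4) of Theorem \ref{exponents} the pair $(\gamma_d,\kappa_d)$ is given by a maximum, see \eqref{final}, which we have not evaluated in closed form; we do not know whether $\kappa_d>0$ ever occurs.
\end{remark}

Several ideas come from \cite{San}. These are the factorisation \eqref{fact} of the coefficients, the variation of the square factors $u_k^2$ to equidistribute a sum of invariants, and the use of Heath-Brown's linked variables \cite{HB}. For $d=4$ one can read off the Brauer group from existing tables. These are not available in general, and our substitute is to show that one or two large primes in the coefficients force every relevant Brauer class into an explicit form. This rests on the description of the lattice of lines in \cite{GS}. On the analytic side, we replace bilinear estimates for residue symbols by a Chebotarev theorem valid for most fields, in the spirit of \cite{PTW,LS}.

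\subsection{Structure}
Section 2 restricts the Brauer classes that can obstruct. Section 3 writes them down and computes their invariants. Section 4 contains the analytic tools. The theorems are proved in Section 5.

\subsection{An interpretation of the exponents}
Up to a sparse set of fixed factors, an obstructed surface has coefficients $a_k=u_k^2\prod_{l\neq k}t_{kl}$. Four kinds of family can dominate the count.
\begin{center}
\begin{tabular}{|l|l|c|}
\hline
Variables & Brauer classes & Power of $\log T$\\ \hline
all $u_k$ and $t_{kl}$ & a class $\cA$ of order $2$ & $6M_d$\\
all $t_{kl}$ & a class $\cC$ of order $3$ & $6M_d-4$\\
$t_{01},t_{23},u_2,u_3$ & fixed in the family & $2\delta-1$\\
$t_{01},t_{23}$ & fixed in the family & $2\delta-2$\\ \hline
\end{tabular}
\end{center}
Here $M_d$ and $\delta$ are the chance that, at a prime dividing some $t_{kl}$, the surface is soluble and the classes have constant invariants. If $d$ has many small prime factors then $M_d$ is small. But $\delta$ need not be, because in the last two rows $-a_1/a_0$ can be a high power. This explains the maximum in Theorem \ref{exponents}(1).

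\subsection{Notation and conventions}
Implied constants may depend on $d$ and $\varepsilon$. We put $\Gamma=\Gal(\ov\Q/\Q)$, $X=X_\ba$, $\theta_\ba=a_0a_1a_2a_3$ and $B^\vee=\mathrm{Hom}(B,\Q/\Z)$. A Brauer class is \emph{constant} if it comes from $\Br\Q$. We write $h$ for the hyperplane class, $C_k$ for the curve $X\cap\{x_k=0\}$, and $\tau_k$ for the automorphism of $\ov X$ which multiplies $x_k$ by a fixed primitive $d$-th root of unity. The three partitions $01|23$, $02|13$, $03|12$ are called \emph{matchings}. Results stated for one ordering of the indices are used for all orderings. For even $d$, let $m$ be the odd part of $d$ and $\eta$ the mean of $1/\gcd(m,p-1)$.

\section{Algebraic preliminaries}
\subsection{A uniform bound}
\begin{lemma}\label{uniform}
There exists $n=n(d)$ such that for every $\ba$, some subgroup $B\subset\Br X$ of order dividing $n$ generates $\Br X$ modulo constants. Moreover, each $\cB\in B$ has a lift to $\HH^2(X,\mu_n)$ whose image $\xi\in\HH^2(\ov X,\mu_n)$ satisfies $\xi\cdot h=0$.
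\end{lemma}
\begin{proof}
The group $\HH^1(\Q,\Pic\ov X)$ has bounded order, since $\Pic\ov X$ is a lattice of fixed rank. The $\ell$-part of $\Br\ov X$ is $V_\ell\otimes\Q_\ell/\Z_\ell$, where $V_\ell=\HH^2(\ov X,\Z_\ell(1))/(\Pic\ov X\otimes\Z_\ell)$.

Let $q\equiv1\bmod d$ be a prime. The element $\Frob_q^d$ fixes every $a_k^{1/d}$, so it acts on $V_\ell$ as it does for the Fermat surface. There, for $\ell\neq q$, Frobenius acts on each eigenspace of the $\tau_k$ in the primitive cohomology through a Jacobi sum divided by $q$. By Stickelberger's theorem this is a root of unity only if the eigenspace and all its conjugates have type $(1,1)$, and so are algebraic; see \cite[\S7]{Del}. Hence $\det(\Frob_q^d-1\mid V_\ell)$ is a non-zero rational number independent of $\ba$ and of $\ell\neq q$. Two choices of $q$ now bound $(\Br\ov X)^\Gamma$.

As $2\Br\Q$ is divisible, a class of order $N$ modulo constants has a representative killed by $2N$. This gives $B$. Replacing $n$ by $nd$ makes $\xi\cdot h$ a multiple of $d=h\cdot h$, and we subtract a multiple of $h$ from the lift.
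\end{proof}
Since $\HH^1(\ov X,\mu_n)=0$, the class $\cB$ is constant if $\xi$ is a multiple of $h$.

Let $S$ be the set of primes below a sufficiently large bound depending on $d$; it contains those dividing $nd$. The Fermat surface and its coordinate curves have good reduction outside $S$. So for $p\notin S$ the inertia group at $p$ acts on $\HH^2(\ov X,\mu_n)$ and $\HH^2_c(\ov X\setminus\ov C_k,\mu_n)$ exactly as the group
\begin{equation}\label{inertia}
\Big\langle\prod_k\tau_k^{v_p(a_k)}\Big\rangle.
\end{equation}

\subsection{Reduction to a cone}
Let $p\notin S$ and $v_p(\ba)=(0,0,0,j)$ with $j\in\{1,2\}$. The special fibre at $p$ is a cone over the reduction of $C_3$. Let $B_p$ be the kernel of the geometric residue map $B\to\HH^1(C_{3,\ov\F_p},\Q/\Z)$. As $p$ is large in terms of $d$ and $|B|$, a theorem of Bright \cite[Theorem 6.5]{Bri15}, in the form given in \cite[\S2.3]{San}, says that
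\begin{equation}\label{bright}
\text{the image of $X(\Q_p)\to B^\vee$ is a coset of the annihilator of $B_p$.}
\end{equation}
Therefore $X$ is obstructed if and only if it is obstructed by the intersection of all these $B_p$.

\begin{lemma}\label{cone}
Let $\cB\in B_p$. If $\gcd(j,d)=1$, then $\cB$ is constant. If $j=2$ and $d$ is even, then $(1+\tau_3)\xi$ is a multiple of $h$.
\end{lemma}
\begin{proof}
Let $K=\Q_p^{\rm nr}$. The restriction of $\cB$ to $C_{3,K}$ extends to the smooth proper model, so it vanishes. The restriction of its lift thus lies in $\Pic(C_{3,K})/n$. The degree identifies this group with $\Z/n$, so the lift restricts to $0$. Hence $\xi$ comes from an inertia-invariant element of $\HH^2_c(U,\mu_n)$, where $U=\ov X\setminus\ov C_3$.

The group $G=\langle\tau_3^j\rangle$ acts freely on the smooth affine surface $U$, and $\HH^i_c(U,\mu_n)=0$ for $i<2$. So $\HH^2_c(U,\mu_n)^G=\HH^2_c(U/G,\mu_n)$, and $\xi$ is pulled back from $\ov X/G$. In the first case this quotient is $\mathbb{P}^2$. In the second it is a double cover of $\mathbb{P}^2$ with involution $\tau_3$, so $(1+\tau_3)\xi$ is pulled back from $\mathbb{P}^2$.
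\end{proof}

Let $\Phi$ be the set of $\bA\in\Z_{\neq0}^4$ such that $p^3\mid\theta_\bA$ for every $p\notin S$ dividing $\theta_\bA$. Let $m_\bA$ be $d^2$ times the product of the primes which lie in $S$ or divide $\theta_\bA$. By Lemma \ref{cone}, an obstructed tuple can be written uniquely as
\begin{equation}\label{fact}
a_k=A_ku_k^2\prod_{l\neq k}t_{kl},\qquad\bA\in\Phi,
\end{equation}
where the ten positive integers $u_k$ and $t_{kl}=t_{lk}$ have square-free product coprime to $m_\bA$. If $d$ is odd, then all $u_k=1$. From now on all tuples have this form. We say that the matching $01|23$ \emph{occurs} if $t_{01}t_{23}>1$.

\subsection{Lines}
Put $b=-a_1/a_0$ and $c=-a_3/a_2$. Let $R$ and $R'$ be the sets of $d$-th roots of $b$ and of $c$, and let $E=\Q(R,R')$. The surface $\ov X$ contains the $d^2$ lines $x_0-\alpha x_1=x_2-\beta x_3=0$ with $\alpha\in R$, $\beta\in R'$. Let $W$ be their complement and $\Lambda$ the lattice they span.

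We use the following facts from \cite[Lemma 2.1, and Steps 4 and 5 in the proof of Theorem 2.2]{GS}, which build on work of Shioda and Degtyarev. The units on $\ov W$ are monomials in the $2d$ linear forms above. For $G=\langle\tau_0\tau_1\rangle$ one has $\HH^2(X(\mathbb{C}),\Z)^G=\Lambda$ and $\HH^1(G,\HH^2(X(\mathbb{C}),\Z))=0$. Consequently
\begin{equation}\label{lines}
\HH^2(\ov X,\mu_n)^{G}=\Lambda/n,\qquad\text{and $\Pic\ov W$ is torsion-free.}
\end{equation}

\section{Computations for the Brauer-Manin obstruction}
\subsection{Constructing Brauer group elements}\label{systems}
\begin{definition}
A \emph{system} is a continuous map $\chi:\Gamma\times(R\sqcup R')\to\Q/\Z$ satisfying $\chi(gg',\rho)=\chi(g,g'\rho)+\chi(g',\rho)$, together with a function $\varphi:R\times R'\to\Q/\Z$, such that
\begin{equation}\label{system}
\varphi(g\alpha,g\beta)-\varphi(\alpha,\beta)=\chi(g,\alpha)-\chi(g,\beta),\qquad
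\sum_{\alpha\in R}\chi(g,\alpha)=\sum_{\beta\in R'}\chi(g,\beta)=:N_\chi(g).
\end{equation}
\end{definition}
A function of $\alpha$ plus a function of $\beta$ is called \emph{split}. Adding a split function to $\varphi$ changes $\chi$ by a coboundary, and we identify systems whose cocycles differ by a coboundary. On the stabiliser $\Gamma_\rho$ the map $\chi_\rho=\chi(\cdot,\rho)$ is a character. By Shapiro's lemma, a system is the same as an equivariant family $(\chi_\rho)$ in which $\chi_\alpha=\chi_\beta$ on $\Gamma_\alpha\cap\Gamma_\beta$ and the corestrictions from $R$ and from $R'$ agree. Put
\[
\cB_\chi=\sum_{\alpha\in\Gamma\backslash R}\Cor_{\Q(\alpha)/\Q}(\chi_\alpha,x_0-\alpha x_1)-\sum_{\beta\in\Gamma\backslash R'}\Cor_{\Q(\beta)/\Q}(\chi_\beta,x_2-\beta x_3).
\]
This expression is unchanged when all coordinates are scaled. Its residues along the lines are $\chi_\alpha-\chi_\beta=0$. So $\cB_\chi\in\Br X$.

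Call a system \emph{trivial} if it is given by one character of $\Gamma$. Then $\cB_\chi$ is constant. The class of $\varphi$ modulo split functions is always $\Gamma$-invariant, and the system is trivial if $\varphi$ itself is invariant. So the group of systems modulo trivial ones is a subquotient of $(\Q/\Z)^{d^2}$ killed by $[E:\Q]$, and it has bounded order.

On $\Gal(\ov\Q/E)$ all $\chi_\rho$ equal one conjugation-invariant character $\chi_E$. If $p$ is unramified in $E$, then $\chi_E$ agrees on inertia at $p$ with a Dirichlet character of $p$-power conductor. Subtracting a character whose order divides that of $\chi_E$, we can therefore make $\chi$ unramified wherever $E$ is.

\begin{proposition}\label{explicit}
Let $\cB\in B$. Suppose that $01|23$ occurs, or that $\cB\in B_p\cap B_{p'}$ for primes $p\mid u_2$ and $p'\mid u_3$. Then $\cB-\cB_\chi$ is constant for a system $\chi$ whose order divides a power of $n$.
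\end{proposition}
\begin{proof}
We first show that $\xi$ is fixed by $\tau_2\tau_3=(\tau_0\tau_1)^{-1}$. In the first case this follows from \eqref{inertia}. In the second, Lemma \ref{cone} shows that $\tau_2\tau_3\xi-\xi$ is a multiple of $h$. It is orthogonal to the $d^2$ lines, which $\tau_2\tau_3$ preserves, so it is zero.

By \eqref{lines}, $\xi$ vanishes on $\ov W$ and the map $\HH^1(\ov W,\mu_n)\to\Pic\ov W$ is zero. Comparing the Hochschild--Serre spectral sequences for $\mu_n$ and $\mathbb{G}_m$, we see that $\cB|_W$ comes from $\HH^2(\Q,\ov\Q[W]^\times)$. On the affine cone, the group of monomials in the linear forms is a quotient of $\ov\Q^\times\oplus\Z^{R\sqcup R'}$ by $\Z$, and $\HH^3(\Q,\Z)=0$. So on the cone $\cB$ is a constant plus $\cB_\chi$ for some family of characters $(\chi_\rho)$. This family is a system, because $\cB$ is unramified and invariant under scaling. Finally, discard its component of order prime to $n$.
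\end{proof}

\subsection{Local computations}
The next lemma and its proof are valid in any degree at least $3$.
\begin{lemma}\label{local}
Let $p\nmid d$ be a prime at which $b,c$ are units and $\chi$ is unramified. Put $g=\Frob_p$ and $\nu=v_p(a_2/a_0)$. If $\nu=0$, the invariants of $\cB_\chi$ at $p$ vanish. If $\nu=\pm1$, then for every point of $X(\Q_p)$ there is a root $\rho\in R\sqcup R'$, fixed by $g$ and independent of $\chi$, such that the invariant is $\nu\chi_\rho(g)$. Every fixed root arises in this way.
\end{lemma}
\begin{proof}
By continuity we may take the point in $W$. Let $i=\min(v_p(x_0),v_p(x_1))$. All $x_0-\alpha x_1$ have valuation $i$, except that one $\alpha\in\Q_p$ may give $i+r$ with $r>0$. Define $i',r',\beta$ in the same way. The equation gives $di+r=\nu+di'+r'$, and the invariant is
\[
(i-i')N_\chi(g)+r\chi_\alpha(g)-r'\chi_\beta(g).
\]
If $r=r'=0$, then $\nu=0$ and $i=i'$. Otherwise $g$ fixes $\rho=\alpha$ or $\rho=\beta$. By \eqref{system} we have $N_\chi(g)=d\chi_\rho(g)$, and $\chi_\alpha(g)=\chi_\beta(g)$ if both roots are fixed. So the invariant is $\nu\chi_\rho(g)$. For the last claim use points near $(\alpha:1:0:0)$ or $(0:0:\beta:1)$.
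\end{proof}

For even $d$, call a system \emph{quadratic on $R'$} if $\varphi(\alpha,\beta)$ can be taken to depend only on $\alpha$ and $\beta^{d/2}$. Then $\chi(g,\beta)$ depends only on $g$ and $\beta^{d/2}=\pm\sqrt c$.

\begin{lemma}\label{quadratic}
Let $p\mid u_2u_3$. If $\chi$ has order prime to $p$ and $\cB_\chi$ has trivial geometric residue at $p$, then $\chi$ is quadratic on $R'$.
\end{lemma}
\begin{proof}
Say $p\mid u_3$. A generator $g$ of tame inertia at $p$ fixes $R$, and its orbits on $R'$ are the fibres of $\beta\mapsto\beta^{d/2}$. Write $\chi_\alpha(g)=r_\alpha/N$ with $p\nmid N$. The hypothesis says that $\prod_\alpha((x_0-\alpha x_1)/x_2)^{r_\alpha}$ is an $N$-th power on $C_{3,\ov\F_p}$. The product of all $(x_0-\alpha x_1)/x_2$ is constant, so we may shift the $r_\alpha$ to get $r_{\alpha_0}=0$. The order at $(\alpha_0:1:0)$ then shows that $N\mid\sum r_\alpha$.

Hence an $N$-th root of $\prod(x_0/x_1-\alpha)^{r_\alpha}$ defines a subcover of $C_3\to\mathbb{P}^1$ which is unramified at $\alpha_0$. As $C_3$ is totally ramified there, this subcover is trivial, and $N$ divides every $r_\alpha$. So $\chi_\alpha(g)$ is independent of $\alpha$. By \eqref{system}, $\varphi(\alpha,\beta)-\varphi(\alpha_0,\beta)$ is then invariant under $\beta\mapsto g\beta$.
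\end{proof}

\subsection{The quadratic class}
Let $d$ be even and $\theta=\theta_\bA$. The substitution $y_k=u_kx_k^{d/2}$ maps $X$ to the quadric $Y:\sum_kA_k(\prod_lt_{kl})y_k^2=0$, which does not depend on the $u_k$. If $X$ is everywhere locally soluble, then $Y$ has a rational point. Let $\lambda$ be a primitive integral equation of the tangent plane there.

The punctured cone $Y^*$ over $Y$ has only constant units. Its geometric Picard group is $\Z$, on which Galois acts by the character of $\theta$. So its algebraic Brauer group is generated modulo constants by $(\theta,\lambda)$, over $\Q$ and over each $\Q_v$; compare \cite[\S5.8]{CX}. For $4\mid d$ this class pulls back to a class $\cA\in\Br X$. For $d=4$ it is the class of \cite{Bri11}.

\begin{proposition}\label{onlyA}
Let $X$ be obstructed, with some $u_k>1$. Suppose that there is no ordering of the indices for which all variables other than $t_{01},t_{23},u_2,u_3$ equal $1$. Then $4\mid d$, $\theta$ is not a square, and $X$ is obstructed by $\cA$.
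\end{proposition}
\begin{proof}
Let $\cB$ lie in all the $B_p$. After reordering we are in one of three cases:
\begin{enumerate}
\item $u_1,u_2,u_3>1$;
\item $01|23$ occurs, $u_0u_1>1$ and $u_2u_3>1$;
\item $01|23$ and another matching occur, and $u_2u_3>1$.
\end{enumerate}
By Proposition \ref{explicit} and Lemma \ref{quadratic} we may take $\cB=\cB_\chi$ with $\chi$ quadratic on $R'$. Put $\psi(\alpha)=\varphi(\alpha,\sqrt c)-\varphi(\alpha,-\sqrt c)$. In cases (1) and (2), Lemma \ref{quadratic} also applies to $R$, so $\psi$ depends only on $\alpha^{d/2}$. In case (3), inertia at a prime of the other matching multiplies $R$ by a primitive $d$-th root of unity $\zeta$ and swaps $\pm\sqrt c$. So $\psi(\zeta\alpha)+\psi(\alpha)$ is constant, and again $\psi$ depends only on $\alpha^{d/2}$.

Thus the system is inflated from $\{\pm\sqrt b\}$ and $\{\pm\sqrt c\}$. By the projection formula $\cB_\chi$ is pulled back from an algebraic class on $Y^*$. Modulo constants it is therefore $0$ or $(\theta,\lambda)$. The latter vanishes if $\theta$ is a square. Otherwise it is invariant under scaling of the $x_k$ only if $d/2$ is even.
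\end{proof}

\begin{lemma}\label{Alocal}
Let $4\mid d$. The invariants of $\cA$ at $p$ vanish if $p\nmid m_\bA\prod t_{kl}$ or $\theta\in\Q_p^{\times2}$. Suppose that $p\mid\prod t_{kl}$, $(\frac\theta p)=-1$ and $X(\Q_p)\neq\emptyset$. Then the invariant is constant if and only if $e_p\mid d/2$. In that case there is an index $k$, independent of $u_0,\dots,u_3$, such that the invariant changes when $u_k$ is negated modulo $p$.
\end{lemma}
\begin{proof}
If $p\nmid m_\bA\prod t_{kl}$, then $(\theta,\lambda)$ extends to the smooth $\Z_p$-model of $Y^*$, and primitive solutions map to $\Z_p$-points. This proves the first claim.

Now let $p\mid t_{01}t_{23}$. Exactly one of $b,c$ is a square modulo $p$, say $b=(su_1/u_0)^2$ with $s\in\Z_p^\times$ independent of the $u_k$. Over $\Q_p$ we may replace $\lambda$ by $y_0-sy_1$, at the cost of a constant class independent of the $u_k$. Scale a point so that $(x_0,x_1)$ is primitive. The form in $y_2,y_3$ is anisotropic modulo $p$, so $v_p(y_0^2-s^2y_1^2)$ is odd. Hence $x_0/x_1$ reduces to a root $\alpha$, and the invariant is $\frac12$ exactly when $u_0\alpha^{d/2}\equiv su_1$. Both signs of $\alpha^{d/2}$ occur if and only if $e_p\nmid d/2$. We can take $k=0$.
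\end{proof}

\subsection{The cubic class}
Let $d$ be odd. Identify $R$ and $R'$ with $\Z/d$, using the real roots as origins and a generator of $\mu_d$ for each. Then $\Gamma$ acts by $(i,j)\mapsto(ui+s,uj+s')$, where $u$ is the cyclotomic character. The commutator of this map with complex conjugation is the translation by $\pm2(s,s')$. So $\Gal(E/\Q)=\mathcal{T}\rtimes(\Z/d)^\times$ for a group $\mathcal{T}$ of translations.

Suppose that $3\mid d$ and take $\varphi(i,j)=ij/3$. Both equations \eqref{system} hold for
\begin{equation}\label{cubic}
\chi(g,i)=(us'i+ss')/3+w(g),\qquad\chi(g,j)=-usj/3+w(g),
\end{equation}
with any function $w$. By Tate's theorem $\HH^2(\Q,\Q/\Z)=0$, we can choose $w$ so that $\chi$ is a cocycle. Put $\cC=\cB_\chi$; this is the analogue of the class of \cite{CKS} on cubic surfaces. The class $3\cC$ is constant. Up to sign and constants, $\cC$ over $\Q_v$ depends only on the $a_k$ modulo $\Q_v^{\times d}$.

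\begin{proposition}\label{onlyC}
Let $d$ be odd, and suppose that the identifications can be chosen so that $(1,1)\in\mathcal{T}$. Write $\mathcal{T}=\{s\equiv s'\bmod r\}$ with $r\mid d$. Then all systems are trivial, unless $3\mid d$ and $3\nmid r$. In that case \eqref{cubic} generates the systems modulo trivial ones.
\end{proposition}
\begin{proof}
Write $\varphi(i+1,j+1)-\varphi(i,j)=x(i)-y(j)$. Summing over an orbit gives $\sum x=\sum y$. After subtracting a common constant, both sums vanish. So, up to a split function, $\varphi(i,j)=f(i-j)$. For $g\in\Gamma$ the function $f\circ g-f$ is split, hence affine.

Apply this to complex conjugation. After subtracting a linear function, $f$ is even. For a unit $u$ the function $f(uk)-f(k)$ is then linear and even, so it is zero. Next, $f(k+r)-f(k)$ is affine and vanishes at $-r/2$. So there is $\lambda\in\frac1d\Z/\Z$ with
\[
f(k+lr)-f(k)=\lambda l(k+lr/2)\qquad\text{for all }k,l.
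\]
Invariance under $k\mapsto2k$ gives $3\lambda=0$. If $\lambda=0$, then $\varphi$ is invariant and the system is trivial.

Suppose that $3\mid r$. Choose $l\equiv1\bmod3$ divisible by the prime-to-$3$ part of $d$. Then $1+lr$ is a unit, so $0=f(1+lr)-f(1)=\lambda$. If $3\nmid r$, then $f(k)-\lambda k^2/(2r)$ is invariant, and $(i-j)^2$ equals $-2ij$ up to a split function.
\end{proof}

\begin{lemma}\label{Clocal}
Let $d$ be an odd multiple of $3$.
\begin{enumerate}
\item Let $p\mid t_{01}t_{23}$ and $X(\Q_p)\neq\emptyset$. The invariant of $\cC$ at $p$ is constant if $e_p\mid d/3$ or if $b,c$ are both cubes modulo $p$. Otherwise it takes three values.
\item Suppose that at every place the invariant of $\cC$ takes one or two values. Then we can choose $\chi$ with $N_\chi=0$ and $d\chi_E=0$, unramified wherever $E$ is.
\item If $t_{02},t_{03}>1$, then some commutator $g\in\Gamma$ fixes $E$ and has $\chi_E(g)=\frac13$.
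\end{enumerate}
\end{lemma}
\begin{proof}
(1) Use Lemma \ref{local} and \eqref{cubic}. Say Frobenius fixes a root in $R$. The fixed $i$ form a coset of $(d/e_p)\Z/d\Z$. So $s'i/3$ varies exactly when $e_p\nmid d/3$ and $3\nmid s'$, and the last condition says that $c$ is not a cube.

(2) Multiplying $x_0,x_1$ by $\zeta\in\mu_d(\Q_p)$ is an automorphism over $\Q_p$ which adds $(N_\chi,\zeta)$ to $\cC$. The set of invariants is a non-empty proper subset of a coset of $\frac13\Z/\Z$, so $(N_\chi,\zeta)=0$. Hence the Dirichlet character $N_\chi$ is $d$ times another one, which we subtract from $\chi$. Now $d\chi_E=N_\chi=0$. Removing ramification as in \S\ref{systems} preserves this.

(3) Inertia at primes of $t_{02}$ and $t_{03}$ gives the translations $(1,1)$ and $(1,-1)$. By \eqref{cubic} and the cocycle relation, $\chi_E$ takes the value $\pm\frac23$ on their commutator.
\end{proof}

\section{Analytic preliminaries}
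Denote the ten variables in \eqref{fact} by $z_j$, $j\in J$. Let $\bv_j\in\Z^4$ be the vector of exponents of $z_j$ in $\ba$. Sums over tuples are restricted by $|a_k|\leq T$. Put $L=\log T$ and fix a small $\varepsilon>0$. A quantity is \emph{negligible} if it is $O(T^2L^{-10})$.

Put $z=\prod z_j$. Since $z\leq T^2|\theta_\bA|^{-1/2}$, we have for each $\bA$ and each constant $K$
\begin{equation}\label{trivial}
\sum_{\bz:\ r\mid z}K^{\omega(z)}\ll_K T^2L^{O_K(1)}|\theta_\bA|^{-1/2}r^{-3/4}.
\end{equation}
There are $O(y^{1/3+\varepsilon})$ tuples $\bA\in\Phi$ with $|\theta_\bA|\leq y$. So $\sum_\Phi|\theta_\bA|^{-1/2+\varepsilon}$ converges. Up to a negligible error we may assume that $|\theta_\bA|\leq L^{C_0}$ for a constant $C_0$, and we do so throughout.

Put $Z_0=\exp(L^\varepsilon)$ and $Z_1=\exp(L^{2\varepsilon})$. A variable is \emph{large} if it has a prime factor exceeding $Z_0$, and \emph{small} otherwise. By Rankin's trick, the tuples in which a small variable exceeds $Z_1$ are negligible.

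\subsection{Chebotarev's theorem for most fields}
Let $f$ be a bounded class function of mean zero on the Galois group of a field of bounded degree, unramified outside $D$. By \cite{LO}, \cite{Sta} and Siegel's theorem, for any fixed $K$ there is $c'>0$ with
\begin{equation}\label{SW}
\sum_{p\leq y,\ p\nmid D}f(\Frob_p)\ll y\exp(-c'\sqrt{\log y})\qquad\text{if }D\leq(\log y)^K.
\end{equation}
We need much larger $D$. Stronger results than the next lemma are in \cite{LS}. Our groups are supersolvable, which allows a short proof.

\begin{lemma}\label{cheb}
Fix $N$ and $C$. There is a set $\cE$ of integers exceeding $L^C$, with $\sum_{r\in\cE}r^{-1/2}\ll L^{-C}$, and with the following property. Suppose that the field above is supersolvable of degree at most $N$, and that $D\leq T^3$ has no divisor in $\cE$. Then the sum in \eqref{SW} is $O(yL^{-C})$ for $Z_0\leq y\leq2T$.
\end{lemma}
\begin{proof}
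It suffices to treat non-trivial irreducible characters $\psi$, and $y$ in a geometric progression with $L^{O(1)}$ terms. Let $r(\psi)$ be the product of the ramified primes. For $r(\psi)$ below any fixed power of $L$ we use \eqref{SW}.

There are $Q^{O(1)}$ characters with $r(\psi)\leq Q$. Extend $p\mapsto\psi(\Frob_p)$ to a completely multiplicative function, with value $0$ at ramified primes and at $p\leq N^2$. Supersolvable groups are monomial, so the Artin $L$-function of $\psi\ov{\psi'}$ is entire for $\psi\neq\psi'$. The convexity bound gives $\sum_i\psi\ov{\psi'}(i)\exp(-i/x)\ll Q^{O(1)}x^{3/4}$. For $\psi=\psi'$ this sum is $\ll x(\log x)^N$. By duality there is a constant $K$ such that for $x\geq Q^K$ and all complex $\alpha_i$
\[
\sum_\psi\Big|\sum_{i\leq x}\alpha_i\psi(i)\Big|^2\ll x(\log x)^N\sum_i|\alpha_i|^2.
\]
Apply this to the $k$-th power of the sum over $p\leq y$, with $k$ minimal such that $y^k\geq Q^K$. Then $\sum|\alpha_i|^2\leq k!\,y^k$ and $k\leq1+KL^{-\varepsilon}\log Q$. So the sum over $p$ exceeds $yL^{-C}$ for at most $L^{O(k)}=L^{O(1)}Q^{o(1)}$ characters. Once $Q$ exceeds a large power of $L$, this leaves at most $Q^{1/4}$ exceptions for all $y$ together. Let $\cE$ consist of their $r(\psi)$.
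\end{proof}

\begin{corollary}\label{oneprime}
Consider a sum over tuples, each with $O(1)^{\omega(m_\bA z)}$ extra labels, in which every term has a distinguished prime $p>Z_0$ dividing $z$. Fix everything except $p$ and put $D=m_\bA z/p$. Suppose that $p$ then runs over the primes not dividing $D$ in an interval. Suppose also that the summand is a sum of $O(1)^{\omega(D)}$ bounded class functions of mean zero, belonging to supersolvable fields of bounded degree unramified outside $D$. Then the sum is negligible.
\end{corollary}
\begin{proof}
Take $C$ large in Lemma \ref{cheb}. If $r\in\cE$ divides $D$, then $r/\gcd(r,m_\bA)\geq r^{2/3}$ divides $z$, and we use \eqref{trivial}. Otherwise the sum over $p$ saves a factor $L^{C}$ over its trivial bound.
\end{proof}
The fields that we meet are composita of abelian fields with central extensions of the fields $E$. They are supersolvable.

\subsection{Frobenian multiplicative functions}
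Let $f$ be multiplicative and supported on square-free integers coprime to $D$. Call it \emph{frobenian} if for $p\nmid D$ the value $f(p)$ is a class function of $\Frob_p$ in a field of bounded degree unramified outside $D$. For any multiplicative $0\leq f\leq1$ we have \cite[III.3]{Ten}
\begin{equation}\label{HT}
\sum_{i\leq V}f(i)\ll\frac V{\log2V}\exp\Big(\sum_{p\leq V}\frac{f(p)}p\Big).
\end{equation}
If $f$ is frobenian of mean $\delta$, apply \eqref{SW} to the primes above $\exp(D^\varepsilon)$ to get
\begin{equation}\label{HT2}
\sum_{i\leq V}f(i)\ll D^\varepsilon V(\log2V)^{\delta-1}.
\end{equation}

Now fix the field and $D$, and let $f_j$ be frobenian with $|f_j|\leq1$ and complex means $\delta_j$. For $T^{\varepsilon'}\leq V_j\leq2T$ we have, uniformly in the $f_j$,
\begin{equation}\label{LSD}
\sum_{z_j\leq V_j}\mu(z)^2\prod_jf_j(z_j)=(G+o(1))\prod_jV_j(\log V_j)^{\delta_j-1}.
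\end{equation}
Here $G$ is holomorphic in the values of the class functions, and $G>0$ if all $f_j\geq0$ and $\delta_j>0$. For one variable this is the Selberg--Delange theorem \cite[II.5]{Ten}, \cite[\S4.1]{San}. The general case follows by convolution. Indeed, the joint Dirichlet series is the product of the separate ones and a series which converges absolutely for $\Re s_j>\frac12$.

Congruence conditions modulo $D$ are detected by Dirichlet characters. If $f_j\geq0$, a character contributes to the main term only if it is trivial on the primes with $f_j(p)>0$. So the constant stays positive under the conditions $z_j\equiv1\bmod D$.

We next pass from boxes to the region $|a_k|\leq T$. Let $J_0\subset J$ and $\delta\in[0,1]^{J_0}$. Put
\[
\gamma(\delta)=\max_I\Big(\sum_{j\in I}\delta_j-\rk(\bv_j:j\in I)\Big),
\]
where $I$ runs over the subsets of $J_0$ whose vectors span a cone containing $\mathbf{1}=(1,1,1,1)$. A set of $t$-vectors of rank $2,3,4$ has at most $2,4,6$ elements. So if $\delta_j=0$ for the $u_k$ and $\delta_j\leq M$ for the $t_{kl}$, then
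\begin{equation}\label{nou}
\gamma(\delta)\leq\max(2M-2,4M-3,6M-4).
\end{equation}
We call the following four cases \emph{balanced}. In each, $\delta_j=1$ for the $u_k$ in $J_0$, and the maximum is attained only at $I=J_0$.
\begin{center}
\begin{tabular}{|l|l|c|}
\hline
$J_0$ & $\delta_j$ for the $t_{kl}$ & $\gamma(\delta)$\\ \hline
$J$ & all equal to $M>0$ & $6M$\\
all $t_{kl}$ & all equal to $M>1/2$ & $6M-4$\\
$t_{01},t_{23},u_2,u_3$ & $\delta_{01},\delta_{23}>0$ & $\delta_{01}+\delta_{23}-1$\\
$t_{01},t_{23}$ & $\delta_{01},\delta_{23}>0$ & $\delta_{01}+\delta_{23}-2$\\ \hline
\end{tabular}
\end{center}

\begin{lemma}\label{hyperbola}
Let $f\geq0$ on $\N^{J_0}$ satisfy $\sum_{z_j\leq V_j}f(\bz)\ll K\prod_jV_j(\log2V_j)^{\delta_j-1}$ for $1\leq V_j\leq2T$. Let $\Sigma$ be the sum of $f$ over $|a_k|\leq T$, where $z_j=1$ for $j\notin J_0$.
\begin{enumerate}
\item We have $\Sigma\ll K|\theta_\bA|^{-1/2}T^2L^{\gamma(\delta)}(\log L)^{10}$.
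\item In the balanced cases the factor $(\log L)^{10}$ can be dropped. For the terms with some $z_j\leq T^{\varepsilon'}$, and large $T$, it can be replaced by a positive power of $\varepsilon'$.
\item In a balanced case, fix $\bA$. Suppose that for each $\varepsilon'>0$ the box sums equal $(G+o(1))K\prod V_j(\log V_j)^{\delta_j-1}$ when all $V_j\geq T^{\varepsilon'}$. Then $\Sigma=(GG'+o(1))KT^2L^{\gamma(\delta)}$ with $G'>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Restrict to $2^{n_j}\leq z_j<2^{n_j+1}$ and put $\mathbf{r}=(\lfloor\log_2(T/|A_k|)\rfloor)_k-\sum n_j\bv_j\in\Z_{\geq0}^4$. This box contributes
\[
\ll K|\theta_\bA|^{-1/2}T^2\,2^{-(r_0+\dots+r_3)/2}\prod_j(1+n_j)^{\delta_j-1}.
\]
So we may fix $\mathbf{r}$, with entries at most $L^{1/2}$. Restrict further to $N_j\leq1+n_j<2N_j$. Number the indices so that $N_1\geq\dots\geq N_s\geq N_{s+1}:=1$, and put $I_i=\{1,\dots,i\}$. The $n_i$ at which the rank of $I_i$ jumps are determined by the others. Hence the sum of $\prod(1+n_j)^{\delta_j-1}$ is
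\[
\ll\prod_{i=1}^s(N_i/N_{i+1})^{\sum_{j\in I_i}\delta_j-\rk I_i}.
\]
We have $N_1\asymp L$, and $N_{i+1}\asymp L$ whenever the cone of $I_i$ does not contain $\mathbf{1}$. So the product is $\ll L^{\gamma(\delta)}$, which gives (1). In a balanced case we gain a positive power of $N_s/L$, which gives (2).

For (3), cut the range $z_j\geq T^{\varepsilon'}$ into boxes $V_j<z_j\leq(1+\varepsilon')V_j$ and let $\varepsilon'\to0$, using (2). This replaces $\Sigma$ by $GK\int\prod(\log z_j)^{\delta_j-1}d\bz$ over the region. In logarithmic coordinates, the fibres with fixed $\mathbf{r}$ are asymptotic to $L$ times the polytope $\{y_j\geq0:\sum y_j\bv_j=\mathbf{1}\}$. This polytope contains a point with all $y_j>0$, so the integral is asymptotic to $G'T^2L^{\gamma(\delta)}$ with $G'>0$.
\end{proof}

\subsection{Linked sums}
A \emph{cell} is the set of tuples with given $\bA$, a given set $J_1\subset J$ of large variables, and given values of the small variables. Let $J_1^t$ be the set of large $t$-variables. Two $t$-variables are \emph{linked} if they belong to different matchings. For $j\in J_1^t$ let $b_j,c_j$ be the ratios $b,c$ for the matching of $z_j$. The exponent of $z_i$ in $(b_j,c_j)$ is a vector $\mathbf{h}_{ij}$. It is $(\pm2,0)$ or $(0,\pm2)$ for a $u$-variable, $(\pm1,\pm1)$ if $z_i$ is linked to $z_j$, and zero otherwise.

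Let $d'\mid d$. A \emph{weight of level $d'$} is a function $w(p;b,c)\in[0,1]$ which depends only on $p\bmod d$, on whether $p>Z_0$, and on which monomials in $b,c$ are $i$-th powers modulo $p$ for the various $i\mid d'$. Its \emph{mean} is taken over $p>Z_0$, with $b,c$ fixed.

Let $H_j\subset\Z^2$ be generated by $d'\Z^2$ and the $\mathbf{h}_{ij}$ with $i\in J_1$. Let $H_j'$ be generated by $d'\Z^2$, $2H_j$ and the $\mathbf{h}_{ij}$ of the large $u$-variables. Given weights $w_j$, let $\ov w_j$ and $w_j'$ be their averages under multiplication of $(b,c)$ by $H_j\otimes\F_p^\times$ and by $H_j'\otimes\F_p^\times$. Put $\widetilde w_j=w_j'-\ov w_j$. On a cell, $\ov w_j(p;b_j,c_j)$ depends only on $p$. We write
\[
w(\bz)=\prod_{j\in J_1^t}\prod_{p\mid z_j}w_j(p;b_j,c_j),
\]
and similarly $\ov w(\bz)$ and $\widetilde w(\bz)$. We set $\widetilde w(\bz)=0$ if $J_1^t$ is empty.

\begin{proposition}\label{linked}
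Consider cells for which $4\nmid d'$ or some $u_k$ is large. Let $|\Xi(\bz)|\leq1$ depend only on $\bA$ and on the classes of the $z_j$ in $(\Z/m_\bA)^\times$ modulo $d$-th powers. Then $|\widetilde w_j|\leq\ov w_j$, and the sum of $\Xi(\bz)(w(\bz)-\ov w(\bz)-\widetilde w(\bz))$ over any set of these cells is negligible.
\end{proposition}
\begin{proof}
If $d'$ is odd, or no large variable is linked to $z_j$, then $H_j=H_j'$ and $\widetilde w_j=0$. Otherwise the hypothesis gives $H_j'=2\Z^2$ and $H_j=2\Z^2+\Z(1,1)$. Since $w_j'\geq0$, we get $|\widetilde w_j|\leq\ov w_j$.

For fixed $b_j,c_j$, the weight at $p>Z_0$ is a class function of $\Frob_p$ in the field $\Q(\mu_d,b_j^{1/d'},c_j^{1/d'})$. Multiplying $(b_j,c_j)$ by $\mathbf{h}\otimes\F_p^\times$ corresponds to multiplying Frobenius by the translations $\mathbf{h}\otimes\mu_{d'}$. Inertia at a prime of $z_i$ acts by the translations $\mathbf{h}_{ij}\otimes\mu_{d'}$.

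Write $w_j=\ov w_j+\widetilde w_j+(w_j-w_j')$ and expand $w(\bz)$. Mark each prime $0$, $1$ or $2$ according to the term chosen. We apply Corollary \ref{oneprime} three times. Each time, $\Xi$ and the factors at primes $q\neq p$ are expanded in Dirichlet characters $\Psi(p)$ of order dividing $d$. These are unramified at the primes of the $u_k$.

\emph{(a) Some prime exceeding $Z_0$ has mark $2$.} Distinguish the largest one, $p\mid z_j$. Consider the subgroup of $\Gamma$ generated by commutators and by inertia at the primes of the large $u_k$. It lies in the kernel of $\Psi$. It induces all translations in $H_j'\otimes\mu_{d'}$, because the commutator of a translation with complex conjugation is its square. So $(w_j-w_j')\Psi$ has mean zero.

\emph{(b) There are primes with mark $2$, all at most $Z_0$.} Let $q\mid z_j$ be the smallest. Expand its factor in characters of $(\F_q^\times)^2$. Each of them is non-trivial on $H_j'\otimes\F_q^\times$. So it is non-trivial as a function of some large $u$-variable $z_i$, or has non-trivial square as a function of some large $t$-variable $z_i$. Distinguish the largest prime $p$ of $z_i$. In the first case there is no factor at $p$, and $\Psi\neq1$. In the second, the factor at $p$ is $\ov w_i$ or $\widetilde w_i$. It is invariant under squares of inertia at $q$, whereas $\Psi$ is not. The mean is zero in both cases.

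\emph{(c) All marks are $0$ or $1$.} Suppose that the largest prime $p$ of some $z_i$, $i\in J_1^t$, has a different mark from a prime $q$ of a large variable linked to $z_i$. Take the first such $i$ and distinguish $p$. A generator of inertia at $q$ changes the sign of exactly one of the factors at $p$ and $q$, and fixes the others. So the mean is zero.

If $J_1^t$ meets two matchings, it is connected under linking, and only the terms with all marks equal remain. Otherwise all $\widetilde w_j$ vanish.
\end{proof}

\begin{corollary}\label{upper}
Take a set of such cells with a given $J_1$. Suppose that on each of them $w_j(\,\cdot\,;b_j,c_j)$ has mean at most $\delta_j$, for $j\in J_1^t$. Put $\delta_j=1$ for the large $u_k$ and $\delta_j=0$ for the small variables. Then $\sum w(\bz)\ll T^2L^{\gamma(\delta)+O(\varepsilon)}$.
\end{corollary}
\begin{proof}
It suffices to bound $\sum\ov w(\bz)$, and $\ov w_j$ has the same mean as $w_j$. Discard the negligible cells in which a small variable exceeds $Z_1$, or in which $m_\bA$ times the small variables has a divisor in $\cE$. On the others, Lemma \ref{cheb} and \eqref{HT} bound the sum over $z_j\leq V$ by $O(L^{\varepsilon}V(\log2V)^{\delta_j-1})$. A small variable takes $O(L^{2\varepsilon}V/\log2V)$ values up to $V$. Now apply Lemma \ref{hyperbola}(1) and sum over $\bA$.
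\end{proof}

\section{Counting}
\subsection{Families with fixed Brauer classes}
Write $t=t_{01}$ and $s=t_{23}$. The tuples of the \emph{first} and of the \emph{second kind} are respectively
\[
(A_0t,A_1t,A_2s,A_3s)\qquad\text{and, for even $d$,}\qquad(A_0t,A_1t,A_2u_2^2s,A_3u_3^2s).
\]
Put $\iota=2$ for the first kind and $\iota=1$ for the second. Fix $\bA$ and a kind. Choose a finite group $B_\bA$ of systems on $X_\bA$, unramified outside $m_\bA$, which represents all systems modulo trivial ones. For the second kind we only use the systems which are quadratic on $R'$.

Each $\chi\in B_\bA$ gives a class $\cB_\chi$ on every member of the family. For the second kind we write its second sum using the forms $u_2x_2^{d/2}\mp\sqrt{-A_3/A_2}\,u_3x_3^{d/2}$. Let $I_v\subset B_\bA^\vee$ be the image of $X(\Q_v)$. Call the tuple \emph{$B_\bA$-obstructed} if all $I_v\neq\emptyset$ and $0\notin\sum_vI_v$. By Proposition \ref{explicit} and Lemma \ref{quadratic} this is the same as being obstructed, provided that $ts>1$ and, for the second kind, $u_2u_3>1$. The tuples with $ts=1$ are negligible.

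The sets $I_v$ have the following description.
\begin{itemize}
\item For $p\mid ts$, Lemma \ref{local} gives $I_p$. It depends only on $\Frob_p$ and on $u_3/u_2$ modulo $d$-th powers in $\F_p^\times$.
\item For $p\mid m_\bA$, it is a locally constant function of $t,s\in\Z_p^\times$, and depends on $u_2,u_3$ only modulo $d$-th powers. This follows by rescaling coordinates. Likewise $I_\infty$ is fixed.
\item For all other $p$ we have $I_p=\{0\}$. This is Lemma \ref{local}, unless say $p\mid u_3$. In that case take a primitive point. If $x_2$ is a unit, so are all the forms in $\cB_\chi$. Otherwise $x_0/x_1$ reduces to a root $\alpha\in\Q_p$. Then locally every $\chi_\beta$ is a restriction of $\chi_\alpha$, and the two sums in $\cB_\chi$ cancel.
\end{itemize}

Let $B^\circ\subset B_\bA^\vee$ be the annihilator of the trivial systems. It has bounded order and contains $\sum I_v$. For a subgroup $H\subset B^\circ$, let $\pi_H(p)$ be the proportion of $u_3/u_2\in\F_p^\times$ for which $I_p$ would be non-empty and contained in a coset of $H$, if $p$ divided $ts$. For the first kind it is $0$ or $1$. The function $\pi_H$ is frobenian for the field $E$ of $X_\bA$. Let $\delta(\bA,H)$ be its mean. This is positive, because of the completely split primes, and lies in a finite set of rational numbers depending on $d$.

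\begin{definition}
A triple $(\bA,H,k)$ is \emph{attained} by a member of the family if all $I_v\neq\emptyset$, $0\notin H+\sum I_v$, and there are exactly $k$ primes $p\mid ts$ for which $I_p$ is not contained in a coset of $H$. For $\Phi'\subset\Phi$, let $(\delta^*,\kappa^*)$ be the lexicographic maximum of $(\delta(\bA,H),k)$ over the attained triples with $\bA\in\Phi'$.
\end{definition}
This maximum exists if any triple is attained. Indeed, let a member attain $(\bA,H,k)$. Enlarge $H$ to $H'$ by adding the differences of elements of those $I_p$ which occur, up to translation, at least $|B^\circ|$ times. Then $H+\sum I_v$ is stable under $H'$. So the member attains $(\bA,H',k')$ with $k'=O(1)$, and either $H'=H$ or $\delta(\bA,H')>\delta(\bA,H)$.

\begin{proposition}\label{fixed}
Suppose that some triple with $\bA\in\Phi'$ is attained. Then the number of $B_\bA$-obstructed tuples of the given kind with $\bA\in\Phi'$ is
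\[
(G+o(1))T^2L^{2\delta^*-\iota}(\log L)^{\kappa^*}+O(T^2L^{2\varepsilon}),\qquad G>0.
\]
The last term can be omitted if being $B_\bA$-obstructed does not depend on $u_3/u_2$ modulo $ts$. In particular it can be omitted for the first kind.
\end{proposition}
\begin{proof}
For the second kind, we first replace the indicator function by its average over $u_3/u_2\in(\Z/ts)^\times$. There are $O(T^2L^{2\varepsilon})$ tuples with $u_2\leq Z_1$. For large $u_2$, expand in Dirichlet characters and distinguish the largest prime of $u_2$. By Corollary \ref{oneprime}, the characters which are non-trivial modulo $ts$ make a negligible contribution. Every choice of $u_3/u_2$ in the average is realised by an actual member, by Dirichlet's theorem.

Next we need a bound uniform in $\bA$. Starting from $H=0$ above, each $B_\bA$-obstructed member attains a triple with $k=O(1)$. Apply \eqref{HT2} to $\pi_H+(1-\pi_H)/\log L$, and then Lemma \ref{hyperbola}(2). This bounds the contribution of $\bA$ by
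\[
O\big(|\theta_\bA|^{-1/2+\varepsilon}T^2L^{2\delta^*-\iota}(\log L)^{\kappa^*}\big).
\]
By dominated convergence we may now fix $\bA$, and also $u_2,u_3$ modulo $m_\bA$.

Fix a Galois field, unramified outside $m_\bA$, in which the Frobenius classes of the primes of $t$ and $s$ determine all the data above. The \emph{sort} of a prime $p\mid ts$ consists of the variable it divides, its Frobenius class, and $I_p$. After averaging, each sort $\sigma$ has a frobenian weight of mean $\delta_\sigma>0$. Let $n_\sigma$ be the number of primes of sort $\sigma$. Being $B_\bA$-obstructed depends only on the $n_\sigma$, and is eventually periodic in each of them. So the set of obstructed $(n_\sigma)$ is a finite disjoint union of pieces. In a piece, each $n_\sigma$ is either fixed, or \emph{free} to run over all large integers in a residue class.

Consider one piece. Let $k$ be the sum of its fixed $n_\sigma$. Let $\delta_t$ and $\delta_s$ be the sums of $\delta_\sigma$ over the free sorts of $t$ and of $s$. Insert the factor $\prod y_\sigma^{n_\sigma}$ in \eqref{LSD}. We detect residue classes by taking for $y_\sigma$ roots of unity; non-trivial ones lower the real part of the mean. We extract fixed values by Cauchy's formula on $|y_\sigma|=1/\log L$, which produces a factor asymptotic to $(\delta_\sigma\log L)^{n_\sigma}/n_\sigma!$. Omitting finitely many values of a free $n_\sigma$ only changes lower order terms. If $\delta_t,\delta_s>0$, Lemma \ref{hyperbola}(3) now shows that the piece contributes a positive constant times
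\[
(1+o(1))T^2L^{\delta_t+\delta_s-\iota}(\log L)^k.
\]
We always have $\delta_t,\delta_s\leq\delta^*$. So if $\delta_t\delta_s=0$, the piece is of lower order by Lemma \ref{hyperbola}(1). This proves the formula with some $G\geq0$.

Finally, take a member which attains $(\bA,H,\kappa^*)$ with $\delta(\bA,H)=\delta^*$. For the sorts with $I_p$ non-empty and in a coset of $H$, add to $n_\sigma$ arbitrary multiples of a sufficiently divisible integer. This does not change $H+\sum I_v$. We get a piece with $\delta_t=\delta_s=\delta^*$ and $k=\kappa^*$, so $G>0$.
\end{proof}

\subsection{Examples}
Until \S\ref{squaresection} we take $\Phi'=\Phi$. We use the second kind for even $d$ and the first kind for odd $d$.

\begin{lemma}\label{examples}\leavevmode
\begin{enumerate}
\item If $d=2m$ and $\ell$ is the largest prime dividing $m$, then $2\delta^*-1\geq\frac12(\eta-\frac1{\ell-1})>0$.
\item If $8\mid d$ and $m>1$, then $(\delta^*,\kappa^*)=(1,0)$.
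\item If $d$ is odd and composite, then $\delta^*>\frac12$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each case we give a member obstructed by a class $\cB_\chi$ whose invariants are constant at every place. It attains $(\bA,H,0)$, where $H$ is the annihilator of $\chi$. We scale $p$-adic points so that $(x_0,x_1)$ is primitive.

(1) Choose a prime $r\notin S$ which is a non-residue modulo $\ell$. Choose a prime $q\notin S$ with $q\equiv1\bmod r$ such that, for $p\in S$, it is a $d$-th power in $\Q_p$ if $p\nmid m$, and a non-square $m$-th power if $p\mid m$. Take
\[
q^2(x_0^d-r^mx_1^d)=x_2^d-qx_3^d,\qquad\cB_\chi=(q,P),\qquad P=\frac{x_0^{2\ell}-r^\ell x_1^{2\ell}}{x_0^2-rx_1^2}.
\]
The surface is everywhere locally soluble, since $q^2$ is a $d$-th power at $S$ and $r$ is a square modulo $q$. The invariant vanishes where $q$ is a square. For $p\mid m$ the value $P$ is a unit. At any other $p\neq q$ where $q$ is not a square, $v_p(x_0^d-r^mx_1^d)$ is even and this form is separable modulo $p$, so $v_p(P)$ is even. At $q$ the equation forces $x_0^d\equiv r^mx_1^d$. As $\gcd(m,q-1)=1$, we get $x_0^2\equiv rx_1^2$ and $P\equiv\ell x_0^{2\ell-2}$. Since $(\frac\ell q)=(\frac q\ell)=-1$, the invariant at $q$ is $\frac12$.

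Among the primes with $(\frac qp)=1$, a root is fixed with probability $\frac12+\frac\eta2$, and the class is trivial. If $(\frac qp)=-1$, $(\frac rp)=1$ and $p\not\equiv1\bmod\ell$, there are fixed roots and none is a root of $P$. So $\delta(\bA,H)\geq\frac14(1+\eta)+\frac14(1-\frac1{\ell-1})$. Also $\eta>\prod_{p\mid m}\frac{p-2}{p-1}\geq\frac1{\ell-1}$.

(2) We use Wang's observation that $2^{d/2}=(\sqrt{\pm2})^d=(1+\sqrt{-1})^d$ is a $d$-th power in $\Q_p$ for every odd $p$. Let $t\in\Q_2^{\times d}$ be a product of three primes outside $S$, congruent to $3$, $5$ and $7$ modulo $8$. Take
\[
t(x_0^d-2^{d/2}x_1^d)=x_2^d+x_3^d,\qquad\cB_\chi=(-1,P),\qquad P=x_0^{2m}-2^mx_1^{2m}.
\]
This surface is everywhere locally soluble. At real points $P\geq0$. At $2$, the odd part of the left-hand side must be $1$ modulo $4$. So $x_0$ is odd and $P\equiv1\bmod8$. For $p\equiv3\bmod4$ with $p\nmid t$, the left-hand side has even valuation, and $P$ is coprime to its cofactor modulo $p$. So all invariants vanish except perhaps at $p\mid t$.

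If $p\equiv3\bmod4$ and $\alpha\in\F_p$ is a root, then $\alpha^{2m}/2^m$ has $2$-power order, so it equals $(\frac2p)$. Hence at any prime dividing $ts$ the invariant is constant, and it is $\frac12$ exactly when $p\equiv7\bmod8$. Our member is obstructed and $\delta(\bA,H)=1$. When $\delta(\bA,H)=1$ we have $\pi_H=1$ identically, so $\kappa^*=0$.

(3) Let $\ell\mid d$ be prime, $\zeta$ a primitive $\ell$-th root of unity, and $d_0$ the prime-to-$\ell$ part of $d$. Choose a prime $q\notin S$ with $\gcd(q-1,d)=1$ and $q^{\ell-1}\not\equiv1\bmod\ell^2$. Choose another prime $t\notin S$ with $t\not\equiv1\bmod\ell$ and $tq^2\in\Q_p^{\times d}$ for all $p\in S$. With $y_k=x_k^{d/\ell}$, take
\[
tq^2(x_0^d-\ell^\ell x_1^d)=x_2^d-q^{d_0}x_3^d,\qquad\cB_\chi=\Cor_{\Q(\zeta)/\Q}(q,y_0-\zeta\ell y_1)_\zeta.
\]
This comes from a system with $\chi_\beta=0$, because $q$ is an $\ell$-th power in each $\Q(\beta)$ and its Kummer character has corestriction zero. The surface is everywhere locally soluble.

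Apply Lemma \ref{local} to the surface of degree $\ell$ in the $y_k$. It shows that the invariants vanish at all $p\neq\ell,q$. At $\ell$ the right-hand side has valuation $0$ or $1$ modulo $d$, which forces $v_\ell(\ell y_1)>v_\ell(y_0)$. The Hilbert symbol of two elements of $1+\ell\Z_\ell[\zeta]$ is trivial, so the invariant at $\ell$ vanishes too. At $q$ the equation forces $y_0\equiv\ell y_1$, so the invariant is that of $\Cor(q,1-\zeta)_\zeta$. By reciprocity it is minus the invariant of this constant class at $\ell$. Complex conjugation and $1-\zeta=-\zeta(1-\zeta^{-1})$ give $2(q,1-\zeta)_\zeta=(q,\zeta)_\zeta$ over $\Q_\ell(\zeta)$. This is non-zero because $q^{\ell-1}\not\equiv1\bmod\ell^2$. So the surface is obstructed.

If $p\not\equiv1\bmod\ell$, then $q^{d_0}$ is a $d$-th power modulo $p$, and $\chi_\rho=0$ for all fixed roots. These primes have density at least $\frac12$. Adding the completely split primes gives $\delta(\bA,H)>\frac12$.
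\end{proof}

\subsection{Even degree}
\begin{lemma}\label{nolarge}
Let $d$ be even. The number of obstructed tuples with no large $u_k$ is $\ll T^2L^{\max(0,3\eta/2-1)+O(\varepsilon)}$.
\end{lemma}
\begin{proof}
If at most one matching occurs, apply Corollary \ref{upper} with $w_j=1$ and $d'=1$. Otherwise take $d'=2m$, and let $w_j$ indicate that $b$ or $c$ is a $2m$-th power. This is necessary for local solubility. Both $b_j$ and $c_j$ have valuation $\pm1$ at a prime of another matching. So each is equidistributed modulo $p$, independently of $p\bmod d$ and $(\frac{\theta_\bA}p)$.

Put $x=1/\gcd(m,p-1)$. The chance that $w_j=1$ is at most $x\leq(3+x)/4$. If $\theta_\bA$ is a square modulo $p$, which holds for at least half the primes, it is at most $\min(x,\frac12)\leq(1+x)/4$. So the mean is at most $\frac12+\frac\eta4$. Now use \eqref{nou}.
\end{proof}
For $4\mid d$, the primes $p\equiv3\bmod4$ show that
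\begin{equation}\label{Mlower}
M_d\geq M_d(-1)\geq\eta/2.
\end{equation}

\begin{proposition}\label{evenmain}
Let $4\mid d$. The number of obstructed tuples which are not of the second kind for any ordering is asymptotic to $GT^2L^{6M_d}$ with $G>0$.
\end{proposition}
\begin{proof}
By Lemma \ref{nolarge} and \eqref{Mlower} we may assume that some $u_k$ is large. By Proposition \ref{onlyA}, $\theta=\theta_\bA$ is not a square and we are counting obstructions from $\cA$. Let $w_j$ indicate that $b$ or $c$ is a $d$-th power modulo $p$, and that moreover $bc$ is a square or $e_p\mid d/2$. By Lemmas \ref{local} and \ref{Alocal}, $w(\bz)=1$ for every obstructed tuple.

\emph{Cells with $J_1\neq J$.} Suppose that two matchings occur. Then inertia gives all translations in $2\Z^2+\Z(1,1)$. So $(b_j,c_j)$ is equidistributed modulo $p$ subject to $(\frac{b_jc_j}p)=(\frac\theta p)$. The chance that $w_j=1$ is then \eqref{Meven}, and Corollary \ref{upper} applies with $\gamma(\delta)\leq\max(5M_d,6M_d-1)$.

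Suppose that only $01|23$ occurs. Then $u_0u_1>1$ and $u_2u_3>1$, so inertia gives the translations in $2\Z^2$. The chance is at most $4/e-4/e^2$, whose mean is at most $2M_d(-1)$. So $\gamma(\delta)\leq4M_d$. If no matching occurs, then $\gamma(\delta)\leq0$. All these cells contribute $o(T^2L^{6M_d})$.

\emph{The sum of the invariants.} Now let $J_1=J$. Let $\Xi(\bz)$ indicate that at every $v\mid m_\bA\infty$ the surface is soluble and $\cA$ has constant invariant. Being obstructed has indicator function $\frac12\Xi w(1-\prod_v\epsilon_v)$, where $\epsilon_v=\pm1$ records the invariant at $v$. By Corollary \ref{upper} we may discard the tuples in which $\theta$ is a square modulo every prime of $\prod t_{kl}$, since this condition lowers the mean.

Fix the $t_{kl}$, the tangent plane, and a prime $q\mid\prod t_{kl}$ with $(\frac\theta q)=-1$. Then $\Xi w\prod\epsilon_v$ is a product of local functions of $u_0,\dots,u_3$ modulo $d$-th powers, at the primes dividing $m_\bA\prod t_{kl}$. By Lemma \ref{Alocal} the factor at $q$ is odd in some $u_k$. So only non-trivial characters of $u_k$ appear. Distinguishing the largest prime of $u_k$, Corollary \ref{oneprime} shows that this term is negligible.

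\emph{The main term.} We are left with $\frac12\sum\Xi w$, to which we apply Proposition \ref{linked}. Here $\ov w_j$ is \eqref{Meven}. By the symmetry in $b$ and $c$, the function $\widetilde w_j$ vanishes when $(\frac\theta p)=-1$, so it contributes a smaller power of $L$. By \eqref{HT2} and Lemma \ref{hyperbola}(2), the contribution of $\bA$ to $\sum\Xi\ov w$ is $\ll|\theta_\bA|^{-1/2+\varepsilon}T^2L^{6M_d}$, and we may drop the condition that the variables be large. By \eqref{LSD} and Lemma \ref{hyperbola}(3), this contribution is $(G_\bA+o(1))T^2L^{6M_d(\theta)}$ with $G_\bA\geq0$. Dominated convergence gives the formula.

For positivity, take a square-free $\theta$ with $M_d(\theta)=M_d$ and put $\bA=(1,-\theta^2,-1,\theta)$. Then $X_\bA$ has a rational point, and $\cA=(\theta,x_0^{d/2}-\theta x_1^{d/2})=0$ on it. So $\Xi=1$ when all $z_j\equiv1\bmod m_\bA$, and $G_\bA>0$.
\end{proof}

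\subsection{Odd degree}
\begin{proposition}\label{oddmain}
Let $d$ be odd, and count the obstructed tuples in which at least two matchings occur. There are none if $3\nmid d$. If $3\mid d$, their number is $O(T^2L^{-1+O(\varepsilon)})$ when $M_d\leq\frac12$, and it is asymptotic to $GT^2L^{6M_d-4}$ with $G>0$ when $M_d>\frac12$.
\end{proposition}
\begin{proof}
For each matching that occurs, inertia at a prime of another matching gives the hypothesis of Proposition \ref{onlyC}. So by Proposition \ref{explicit} we have $3\mid d$ and $3\nmid r$, and the class $\cC$ of this matching generates $\Br X$ modulo constants. Let $w_j$ indicate that $b$ or $c$ is a $d$-th power modulo $p$, and that moreover both are cubes or $e_p\mid d/3$. By Lemma \ref{Clocal}(1), $w(\bz)=1$ for every obstructed tuple.

The translation part of Frobenius is equidistributed in $\mathcal{T}$, which is constant on a cell. As $3\nmid r$, the chance that $w_j=1$ is \eqref{Modd} with $1/e^2$ replaced by $\gcd(e,r)/e^2$. So the mean is at most $M_d$. Corollary \ref{upper} and \eqref{nou} settle the case $M_d\leq\frac12$.

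Let $M_d>\frac12$. This case is balanced, so lowering one $\delta_j$ lowers $\gamma(\delta)$. By Corollary \ref{upper} we may thus assume that all six $t_{kl}$ are large. In the same way, the tuples in which no prime $p>Z_0$ of $t_{01}$ splits completely in $E$ contribute a smaller power of $L$ to $\sum w$.

Let $I_v$ be the set of invariants of $\cC$ at $v$. Put $\Xi=1-\frac13|\sum_{v\mid m_\bA\infty}I_v|$ if these $I_v$ are non-empty, and $\Xi=0$ otherwise. It is a function of the type allowed in Proposition \ref{linked}. We claim that the indicator function of being obstructed can be replaced by $\Xi w$.

Distinguish the largest prime $p\mid t_{01}$ which splits completely in $E$, and fix everything else. Then $b$, $c$ and $E$ are fixed. Unless the difference of the two functions vanishes for all $p$, we can fix $\chi$ as in Lemma \ref{Clocal}(2). As $N_\chi=0$, rescaling $x_0,x_1$ does not change $\cC$. So $w$, $\Xi$ and $I=\sum_{v\neq p}I_v$ depend only on $p$ modulo $d$-th powers in $(\Z/D)^\times$. By Lemma \ref{local}, $I_p=\{-y\}$ with $y=\chi_E(\Frob_p)$. As $3\cC$ is constant, $I-y\subset\frac13\Z/\Z$. The difference of the two functions is therefore
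\[
w\cdot1_{\emptyset\neq I-y\subset\frac13\Z/\Z}\cdot(1_{y\notin I}-\Xi).
\]
When $w=1$ and $I\neq\emptyset$ we have $|I|=3-3\Xi$. So this expression sums to zero as $y$ runs over any coset of $\frac13\Z/\Z$. Expand it in Dirichlet characters modulo $D$, with coefficients depending on $y$. The commutator of Lemma \ref{Clocal}(3) shifts $y$ by $\frac13$ and lies in the kernel of these characters. So every term has mean zero, and Corollary \ref{oneprime} proves the claim.

In Proposition \ref{linked} we have $\widetilde w=0$, and $\ov w_j$ is \eqref{Modd}. We evaluate $\sum\Xi\ov w$ as in the proof of Proposition \ref{evenmain}. For positivity take $\bA=(1,1,1,1)$ and all $z_j\equiv1\bmod m_\bA$. At each $v\mid m_\bA\infty$ the surface is then the Fermat surface, for which $ij/3$ is invariant and $\cC$ is constant. So $\Xi=\frac23$.
\end{proof}

\subsection{The main term}
\begin{proof}[Proof of Theorems \ref{main} and \ref{exponents}]
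Let $d$ be even. The tuples of the second kind, for the six possible orderings, overlap in $O(T^2)$ tuples. They are counted by Proposition \ref{fixed}, if any triple is attained. For $4\mid d$ the remaining tuples are counted by Proposition \ref{evenmain}. For $d=2m$ they have all $u_k=1$ by Proposition \ref{onlyA}, so Lemma \ref{nolarge} bounds them. With $\ell$ as in Lemma \ref{examples}(1) we have $\eta\leq1-1/\ell$. Hence
\[
\max(0,\tfrac32\eta-1)<\tfrac12\big(\eta-\tfrac1{\ell-1}\big)\leq2\delta^*-1,
\]
and they are of lower order.

For odd composite $d$, the tuples of the first kind for the three matchings overlap negligibly. We combine Propositions \ref{fixed} and \ref{oddmain}, noting that $2\delta^*-2>-1$ by Lemma \ref{examples}(3). Taking $\varepsilon$ small, we get the asymptotic formula for every composite $d$, with the lexicographic maximum
\begin{equation}\label{final}
(\gamma_d,\kappa_d)=\max
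\begin{cases}
(2\delta^*-\iota,\kappa^*)&\text{if some triple is attained,}\\
(6M_d,0)&\text{if }4\mid d,\\
(6M_d-4,0)&\text{if $d$ is an odd multiple of $3$.}
\end{cases}
\end{equation}

Theorem \ref{exponents} now follows from $\delta^*\leq1$, Lemma \ref{examples} and \eqref{Mlower}. For the examples in (2), note that $\eta\geq\prod_{p\mid m}(1-\frac p{p^2-1})$. This exceeds $\frac13$ if $m$ has at most five prime factors, including when $m=1$. For those in (3), the primes $p\not\equiv1\bmod9$ give $M_d\geq\frac12+\frac13\cdot\frac59>\frac23$.

Finally let $d\geq5$ be prime, and suppose that $X$ is obstructed and $01|23$ occurs. Neither $b$ nor $c$ is a $d$-th power, since $X(\Q)=\emptyset$. So $\mathcal{T}$ contains an element with both coordinates non-zero, which we can scale to $(1,1)$. By Propositions \ref{explicit} and \ref{onlyC} all Brauer classes are constant, a contradiction. Hence $\ba\in\Phi$. There are $O(T^{4/3+\varepsilon})$ such tuples with $|\theta_\ba|\leq T^4$.
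\end{proof}

\subsection{Quartics whose coefficients have square product}\label{squaresection}
Let $d=4$ and $\Phi'=\{\bA\in\Phi:\theta_\bA\text{ is a square}\}$, so that $\Q(\sqrt b)=\Q(\sqrt c)$.

\begin{lemma}\label{squareclasses}
Let $(\bA,H,k)$ be attained, with $\bA\in\Phi'$. For the second kind, $\delta(\bA,H)=\frac14$ and $k=0$. For the first kind, $\delta(\bA,H)\leq\frac58$.
\end{lemma}
\begin{proof}
Let $\chi$ be quadratic on $R'$, and let $\chi_\pm$ be the characters over $\Q(\sqrt b)$ attached to $\pm\sqrt c$. Both restrict to $\chi_\alpha$ on every $\Gamma_\alpha$. If $\chi_+=\chi_-$, this character extends to $\Gamma$ and $\chi$ is trivial. Otherwise all $\Q(\alpha)$ are the same quadratic extension $K$ of $\Q(\sqrt b)$, and $\chi_+-\chi_-$ is its character. Since $K$ is generated by a square root of either of $\pm\sqrt b$, we get $\Q(\sqrt b)=\Q(\sqrt{-1})$.

For the second kind we thus have $|B^\circ|=2$, $H=0$ and $k=0$. If $p\equiv3\bmod4$, no root is fixed. If $p$ splits completely in $K$, then $I_p$ is a point. For the other $p$, either no root is fixed or exactly the four roots in $R'$ are, and then $|I_p|=2$. So $\delta(\bA,0)=\frac14$. We also see that being $B_\bA$-obstructed does not depend on $u_3/u_2$ modulo $ts$.

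Now take the first kind. If $b$ is not a square, local solubility gives $\delta(\bA,H)\leq\frac12$. So let $b=b_0^2$ and $c=c_0^2$. As there is no rational point, none of $\pm b_0,\pm c_0$ is a square. Let $\chi$ be a non-trivial system annihilated by $H$.

Suppose that $\pm b_0c_0$ is a square. Then each $\Gamma_\alpha=\Gamma_{-\alpha}$ equals some $\Gamma_\beta$, so $\chi_\alpha=\chi_\beta=\chi_{-\alpha}$. Hence $\chi_{\sqrt{b_0}}$ extends to $\Gamma$, and we may assume that it is zero. Then $\chi_{\sqrt{-b_0}}$ is zero or the restriction of the quadratic character of $b_0$. Either way $\chi$ is trivial, a contradiction.

So $\Gal(E/\Q)\cong(\Z/2)^3$. It contains an element $g$ which fixes $R$ and negates $R'$, and an element $g'$ which does the opposite. If $\chi_\alpha(g)$ were independent of $\alpha$, then $\chi$ would be quadratic on $R'$, as at the end of the proof of Lemma \ref{quadratic}. By the first paragraph it would then be trivial. So $\pi_H$ vanishes at $g$, and likewise at $g'$. It also vanishes at $gg'$, which fixes no root. Hence $\delta(\bA,H)\leq\frac58$.
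\end{proof}

\begin{proof}[Proof of Theorem \ref{square}]
By Proposition \ref{onlyA}, an obstructed tuple is of the second kind for some ordering, or has all $u_k=1$ with two matchings occurring. In the latter case apply Corollary \ref{upper} with $d'=2$ and $w_j$ indicating that $b$ is a square. The mean is $\frac12$, so by \eqref{nou} there are $O(T^2L^{-1+O(\varepsilon)})$ such tuples. By Proposition \ref{fixed} and Lemma \ref{squareclasses}, the first kind contributes $O(T^2L^{-3/4+\varepsilon})$. The same two results give the theorem, once we have one $B_\bA$-obstructed tuple of the second kind.

Let $i=\sqrt{-1}$. Choose a prime $\pi\in\Z[i]$ of degree one, congruent to $1$ modulo a high power of every prime in $S$, and put $r=\pi\ov\pi$. Let $\bA=(1,4r^2,-r,-r)$. The field $\Q(i,\sqrt\pi,\sqrt{\ov\pi})$ is dihedral of degree $8$, and its non-trivial commutator negates both square roots. So there is a prime $t\equiv1\bmod m_\bA$ above which $\pi$ is a non-residue. Take
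\[
t(x_0^4+4r^2x_1^4)=r(x_2^4+x_3^4),\qquad\cB_\chi=\Cor_{\Q(i)/\Q}\Big(\pi,\frac{x_0^2-2irx_1^2}{x_2^2-ix_3^2}\Big).
\]
This comes from a system quadratic on $R'$, because $r$ is a square in each $\Q(\alpha)$. The surface is everywhere locally soluble. The invariants vanish at $S$ and at infinity, where $\pi$ is a square. By Lemma \ref{local} they equal $\frac12$ at $t$ and vanish at all other $p\neq r$.

It remains to treat $r$. As $r\equiv1\bmod8$, the numbers $-1,2,i$ are squares in $\Q_r$. Modulo $\ov\pi$ we have $\pi\equiv2\Re\pi$, which is a square by quadratic reciprocity. So only the place $\pi$ contributes, and there $\pi$ and $r$ have the same square class. The numerator $x_0^2-2irx_1^2$ has square class $1$ or $r$. By the equation, $x_2^4+x_3^4$ has square class $r$. Hence one of $x_2^2\mp ix_3^2$ has the class of $2x_2^2$, and the other has class $r$. Since $(r,r)=0$ over $\Q_r$, the invariant at $r$ vanishes. So the surface is $B_\bA$-obstructed.
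\end{proof}

\end{document}
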